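\documentclass[reqno,oneside]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator\ad{ad}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Lie{Lie}
\DeclareMathOperator\Sk{Sk}
\DeclareMathOperator\SPA{SPA}
\newcommand\K{\mathbb K}
\newcommand\Z{\mathbb Z}
\newcommand\fL{\mathfrak L}
\newcommand\fP{\mathfrak P}
\newcommand\fm{\mathfrak m}
\newcommand\fv{\mathfrak v}
\newcommand\fd{\mathfrak d}
\newcommand\fj{\mathfrak j}
\newcommand\fc{\mathfrak c}
\newcommand\ep{\varepsilon}
\newcommand\sg{\sigma}
\newcommand\lm{\lambda}
\newcommand\om{\omega}
\newcommand\op{\mathrm{op}}
\newcommand\BC{\mathrm{BC}_2}
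\newcommand\ang[1]{\langle #1\rangle}

\begin{document}
\title[Simple short Peirce graded Kantor pairs]{Simple short Peirce graded Kantor pairs\\ of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Allison and Faulkner classified the simple short Peirce (SP) graded Kantor pairs, and computed their Weyl images, in finite dimension over an algebraically closed field of characteristic $0$. We do both in every dimension and over every field of characteristic $\ne2,3$. The finite dimensional pairs correspond to simple algebraic groups with marked Tits index. The infinite dimensional pairs come from associative algebras with involution having one of five kinds of weight decomposition. The main step is to prove that Zelmanov's description of simple $5$-graded Lie algebras holds in every characteristic $\ne2,3$, including characteristic~$5$.
\end{abstract}

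\maketitle

Throughout, $\K$ is a field of characteristic $p\ne2,3$. If $L=L_{-2}\oplus\dots\oplus L_2$ is a $5$-graded Lie algebra, the pair $(L_{-1},L_1)$ with the products $\{x,y,z\}=[[x,y],z]$ is a \emph{Kantor pair}, said to be \emph{enveloped} by $L$. Each simple Kantor pair is enveloped by a unique simple $L$. A \emph{short Peirce grading} (\emph{SP-grading}) of the pair is a $\Z$-grading supported in $\{0,1\}$, and it amounts to refining the $5$-grading of $L$ to a grading by the root system of type $\BC$. The Weyl group of that root system acts on such gradings, and so produces the \emph{Weyl images} of an SP-graded pair. These notions are due to Allison, Faulkner and Smirnov \cite{AFS}.

Allison and Faulkner \cite[Thm.~7.2.4]{AF} classified the simple SP-graded Kantor pairs by marked Dynkin diagrams, under three hypotheses: the pair is finite dimensional, $\K$ is algebraically closed, and $p=0$. The purpose of this article is to remove all three. Since the trivial grading is an SP-grading, this includes classifying all simple Kantor pairs.

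Much is known about the ungraded problem. Zelmanov \cite{Z3} described the simple Lie algebras $L_{-n}\oplus\dots\oplus L_n$ of any dimension when $p=0$ or $p\ge4n+1$. For $5$-gradings this omits $p=5$ and $p=7$. A structure theorem of Allison and Smirnov for simple Kantor pairs with $p\ne2,3,5$ is announced in the introduction to \cite{AFS}. Characteristic $5$ is different, because the exponential of $\ad x$, $x\in L_{\pm1}$, is not an automorphism for any formal reason (see \cite{BDS} and \cite[\S5]{DS}). For the same reason the nondegeneracy theorem of Garc\'ia, G\'omez Lozano and Neher \cite{GLN} excludes $p=5$. Stavrova \cite{St} settled this characteristic in finite dimension, using the Block--Wilson--Strade--Premet classification. That method does not apply in infinite dimension, where, as far as we know, the problem was open. As for gradings, Bahturin, Bre\v sar and Kochetov \cite{BBK} classified the abelian group gradings of finitary simple Lie algebras over algebraically closed fields.

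After preliminaries in Section \ref{sec:prelim}, we show in Theorem \ref{thm:exp} that the exponentials are automorphisms of every simple $5$-graded Lie algebra, also when $p=5$. The proof uses no classification. In Section \ref{sec:V} we deduce that the Jordan pair $(L_{-2},L_2)$ is strongly prime. Sections \ref{sec:herm} and \ref{sec:PI} treat the two possibilities for this Jordan pair, and lead to Theorem \ref{thm:Lie}: \emph{every infinite dimensional central simple Lie algebra with a nontrivial $5$-grading is the derived algebra, modulo its centre, of the skew elements of a $*$-simple associative algebra.}

The classification follows. Theorem \ref{thm:inf} lists the infinite dimensional central simple SP-graded Kantor pairs, decides when two of them are graded-isomorphic, and gives their Weyl images. Theorem \ref{thm:fin} does the same in finite dimension; this part is a short deduction from \cite{St}, \cite{AF} and the theory of reductive groups. A simple pair is central over its centroid, so all simple pairs are covered.

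\emph{Sources of the methods:} The plan of studying $L$ through $(L_{-2},L_2)$ is Zelmanov's \cite{Z3}. Subsection \ref{subsec:J} uses the formalism of Allison's $J$-ternary algebras \cite{A}. The biderivation identity in Section \ref{sec:herm} comes from \cite{BMM}, and the ultraproduct in Section \ref{sec:PI} imitates J.~I.~Hall's method for finitary groups. Lifting gradings to an associative algebra follows \cite{BB,BBK}, and the passage from gradings to weight decompositions is Smirnov's \cite{Sm}.

\section{Kantor pairs and graded Lie algebras}\label{sec:prelim}

\subsection{Terminology}\label{subsec:term}
The words simple and central are used in the ungraded sense. A central simple algebra remains simple under every field extension.

Let $\ep_0,\ep_1$ be the standard basis of $\Z^2$, and put $|a\ep_0+b\ep_1|=|a|+|b|$. We realize the root system of type $\BC$ as
\[\Delta=\{\lm\in\Z^2: 0<|\lm|\le2\}.\]
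The simple roots of \cite{AF} are $\alpha_1=\ep_0$ and $\alpha_2=\ep_1-\ep_0$. The short roots are $\pm\ep_0,\pm\ep_1$, and the Weyl group $W_\Delta$ consists of the signed permutations.

A \emph{$\BC$-graded} Lie algebra is a $\Z^2$-graded Lie algebra $L$ with support in $\Delta\cup\{0\}$. It is $5$-graded by $a\ep_0+b\ep_1\mapsto a+b$, and it envelops the SP-graded Kantor pair $P$ with $P_i^\sg=L_{\sg\ep_i}$. For $u\in W_\Delta$, the Weyl image ${}^uP$ is the pair enveloped by ${}^uL$, where $({}^uL)_{u\lm}=L_\lm$.

We use the following facts from \cite[\S3--4]{AFS}. Enveloping is a bijection between graded-isomorphism classes of simple $5$-graded Lie algebras with $L_{-1}+L_1\neq0$ and isomorphism classes of simple Kantor pairs. Such an $L$ is generated by $L_{-1}+L_1$, and it has the same centroid as its pair. The same statements hold for $\BC$-graded algebras and SP-graded pairs.

\subsection{The extreme Jordan pair}\label{subsec:not}
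\emph{Until the end of Subsection \ref{subsec:descent}, $L$ is a central simple $5$-graded Lie algebra with $L_{-1}+L_1\ne0$.} Put
\[X^\sg=L_{\sg1},\quad X=X^+\oplus X^-,\quad V^\sg=L_{\sg2},\quad \fv=[V^+,V^-].\]
Then $L_0=[X^+,X^-]$ and $V^\sg=[X^\sg,X^\sg]$. The pair $V=(V^+,V^-)$ is a Jordan pair \cite{L} with $\{s,t,s'\}=[[s,t],s']$ and $U_st=\frac12\{s,t,s\}=-\frac12(\ad s)^2t$. For $s\in V^\sg$ and $x\in X$ we write $sx=[s,x]$. As operators on $X$ we then have $ss'=0$ and $\{s,t,s'\}=sts'+s'ts$ for $s,s'\in V^\sg$, $t\in V^{-\sg}$.

\begin{lemma}\label{lem:irr}
Suppose that $V^\sg\ne0$.
\begin{itemize}
\item[(i)] $V^\sg$ is an irreducible $L_0$-module, and $X^\sg=V^\sg X^{-\sg}$.
\item[(ii)] If $x\in X^\sg$ and $[x,X^\sg]=0$, then $x=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $\sg=+$. Let $W\ne0$ be an $L_0$-submodule of $L_1$ or $L_2$ with $[X^+,W]=0$. By the Poincar\'e--Birkhoff--Witt (PBW) theorem, the ideal generated by $W$ is spanned by $W$ and its images under products of operators from $\ad X^-$. This ideal is $L$. Compare the components of degrees $2$ and $1$.
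\end{proof}

Since $|\K|\ge5$, a subspace containing all values of a polynomial of degree $\le4$ in one scalar variable contains its coefficients. Also, a quadratic map that vanishes outside a proper subspace is zero.

Call $\K$ \emph{big} if it is algebraically closed and $|\K|>\dim L$. This can always be arranged by extending scalars. By Amitsur's resolvent argument, a Jordan division algebra of dimension $\le\dim L$ over a big field is one dimensional.

\subsection{Algebras with involution}\label{subsec:inv}
Let $R$ be an associative algebra, not necessarily unital, with a $\K$-linear involution $*$. Suppose that $R$ is \emph{$*$-simple}, that is, either $R$ is simple, or $R=R^0\times(R^0)^\op$ with $R^0$ simple and $*$ the exchange. We call $R$ \emph{central} if the symmetric part of its centroid is $\K$. Write $\Sk(R)$ for the Lie algebra of skew elements, and put
\[R^\flat=[\Sk(R),\Sk(R)],\qquad \fL(R)=R^\flat/(R^\flat\cap Z(R)).\]
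We need Herstein's theory \cite{H} and the solution of his conjecture on Lie isomorphisms by Beidar, Bre\v sar, Chebotar and Martindale (\cite{BBCM}, \cite[Ch.~5--6]{BCM}), in the following form.

\begin{theorem}\label{thm:Her}
Let $R$ and $R'$ be infinite dimensional central $*$-simple algebras.
\begin{itemize}
\item[(i)] $R^\flat$ is perfect and generates $R$, and $\fL(R)$ is an infinite dimensional central simple Lie algebra.
\item[(ii)] Each isomorphism $\fL(R)\to\fL(R')$ is induced by a unique isomorphism $R\to R'$ of algebras with involution.
\end{itemize}
\end{theorem}

\section{Exponentials}\label{sec:exp}

\subsection{The obstruction in characteristic 5}
For $x\in L_i$, $i\ne0$, we have $(\ad x)^5=0$. Put $\exp(x)=\sum_{k=0}^4(\ad x)^k/k!$.

\begin{theorem}\label{thm:exp}
If $x\in L_i$ and $i\ne0$, then $\exp(x)$ is an automorphism of $L$.
\end{theorem}

By the Leibniz rule, $[\exp(x)a,\exp(x)b]$ and $\exp(x)[a,b]$ agree in each degree $m$ in $x$ for which $m!\ne0$ in $\K$. Also, a homogeneous bilinear map $L\times L\to L$ whose degree exceeds $6$ in absolute value is zero. This proves the theorem unless $p=5$ and $i=\pm1$ (compare \cite[Lemma~3.1.7]{BDS}).

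\emph{For the rest of this section we assume that $p=5$ and that $\K$ is big.} By symmetry it suffices to treat $x\in X^+$. For any $z\in L$ define
\[\om_z(a,b)=\sum_{k=1}^4\frac{[(\ad z)^ka,(\ad z)^{5-k}b]}{k!\,(5-k)!}.\]
If $x\in X^+$, then $\om_x$ is alternating of degree $5$. So $\om_x(L_i,L_j)=0$ unless $i+j\le-3$.

\begin{lemma}\label{lem:om}
Let $x,x'\in X^+$, $y,y'\in X^-$, $s\in V^+$, $t,t'\in V^-$ and $d\in L_0$, and put $\om=\om_x$. Then
\begin{align}
[d,\om(t,y)]&=\om([d,t],y)+\om(t,[d,y]),\label{eq:c1}\\
\om(t,[y,y'])&=\om(t,y)y'-\om(t,y')y,\label{eq:c2}\\
[y,\om(t,t')]&=[t',\om(t,y)]-[t,\om(t',y)],\label{eq:c3}\\
\om_{x+x'}&=\om_x+\om_{x'},\label{eq:add}\\
\om_{sy}(t,y')&=-U_s\,\om_y(U_st,sy').\label{eq:star}
\end{align}
If $\om(V^-,X^-)=0$, then $\om=0$ and $\exp(x)$ is an automorphism.
\end{lemma}

\begin{proof}
Transport the bracket by the linear bijection $\exp(x)$. This gives a Lie bracket
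\[\exp(x)^{-1}[\exp(x)a,\exp(x)b]=[a,b]+\om(a,b)+\om'(a,b),\]
where $\om'$ has degree $6$. The components of degrees $5$ and $6$ of its Jacobi identity say that $\om$ and $\om'$ are cocycles:
\[\textstyle\sum_{\text{cyclic}}\big([a,\om(b,c)]+\om(a,[b,c])\big)=0,\]
and likewise for $\om'$. Evaluating at $(d,t,y)$, $(t,y,y')$ and $(t,t',y)$ gives \eqref{eq:c1}--\eqref{eq:c3}. The map $\om'$ vanishes off $V^-\times V^-$, and its cocycle identity at $(t,y,y')$ reads $\om'(t,[y,y'])=0$. As $V^-=[X^-,X^-]$, we get $\om'=0$. The last assertion now follows from \eqref{eq:c2}.

Since $[x,x']$ commutes with $x$ and $x'$, and operators of degree $\ge5$ vanish, we have $\exp(x)\exp(x')=\exp(x+x')\exp(\frac12[x,x'])$. The last factor is an automorphism. Transporting the bracket by both sides and comparing terms of degree $5$ gives \eqref{eq:add}.

Finally, $g=\exp(\xi s)$ is an automorphism for $\xi\in\K$, and $gy=y+\xi sy$. Hence
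\[\om_{y+\xi sy}(t,y')=g\,\om_y(g^{-1}t,g^{-1}y').\]
Here $g$ and $g^{-1}t$ have degree at most $2$ in $\xi$, and $g^{-1}y'=y'-\xi sy'$. Comparing coefficients of $\xi^5$ gives \eqref{eq:star}.
\end{proof}

\subsection{Reduction to a local Jordan algebra}\label{subsec:J}
\emph{Suppose, for a contradiction, that $\om=\om_{x_0}$ is nonzero for some $x_0\in X^+$.} Then $V^+$ and $V^-$ are nonzero. Put
\[\fm=\{a\in V^+:\om_{ay}=0\text{ for all }y\in X^-\}.\]

\begin{lemma}\label{lem:local}
The values $\om(V^-,X^-)$ span $V^+$. The set $\fm$ is a proper subspace of $V^+$, and $a\notin\fm$ if and only if $U_a:V^-\to V^+$ is bijective.
\end{lemma}

\begin{proof}
Let $x\in X^+$ with $\om_x\ne0$. By \eqref{eq:c1}, the set $\{t\in V^-:\om_x(t,X^-)=0\}$ and the span of $\om_x(V^-,X^-)$ are $L_0$-submodules. By Lemma \ref{lem:irr} they are $0$ and $V^+$ respectively. This proves the first claim. With \eqref{eq:star}, it also shows that $U_a$ is injective and surjective whenever $a\notin\fm$.

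Conversely, if $U_a$ is bijective, then $X^+=V^+X^-=aV^-aX^-\subseteq aX^-$. So $x_0\in aX^-$ and $a\notin\fm$. By \eqref{eq:add} and $X^+=V^+X^-$, the set $\fm$ is a proper subspace.
\end{proof}

Choose $e\in V^+\setminus\fm$ and put $f=U_e^{-1}e$. Then $U_f=U_e^{-1}$, and $J=V^+$ is a Jordan algebra with identity $e$ under $a\cdot b=\frac12\{a,f,b\}$. Its non-invertible elements form the subspace $\fm$. This is an ideal, because $U_aU_f\fm\subseteq\fm$ and $2a\cdot b=(U_{a+e}-U_a-U_e)U_fb$. Since $J/\fm$ is a division algebra and $\K$ is big,
\[J=\K e\oplus\fm.\]
We write $\fm^2$ for the span of $\fm\cdot\fm$. Every derivation of $J$ maps $\fm^2$ into $\fm$.

The operators $e:X^-\to X^+$ and $f:X^+\to X^-$ are surjective and satisfy $efe=e$ and $fef=f$, so they are mutually inverse. For $x,y\in X^+$ and $a\in J$ put
\[\bar x=fx,\quad a\cdot x=a\bar x,\quad \ang{x,y}=[x,y],\quad D_{x,y}=[x,\bar y]+\tfrac12[\ang{x,y},f].\]
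The element $[a,f]$ acts on $J$ by $b\mapsto2a\cdot b$ and on $X^+$ by $x\mapsto a\cdot x$. Also $a\cdot(a\cdot x)=a^2\cdot x$.

Let $\fd=\{d\in L_0:[d,e]=0\}$. Since $U_ef=e$, the elements of $\fd$ also kill $f$. So they act as derivations of all the operations just defined. We have $[[x,\bar y],e]=-\ang{x,y}$, so $D_{x,y}\in\fd$. Thus $L_0=[J,f]\oplus\fd$, and $\fd$ is spanned by the $D_{x,y}$. Applying $\ad f$ to $[x,y]$ gives $D_{x,y}=D_{y,x}$. Expanding $[[y,\bar x],a]$ and $[[y,z],\bar z]$ by the Jacobi identity gives, for $x,y,z\in X^+$,
\begin{align}
\ang{a\cdot x,y}&=a\cdot\ang{x,y}+D_{x,y}a,\label{eq:j1}\\
D_{y,z}z-D_{z,z}y&=\tfrac32\ang{y,z}\cdot z.\label{eq:j2}
\end{align}
Computing $\ang{a\cdot(a\cdot z),z}=\ang{a^2\cdot z,z}$ by \eqref{eq:j1} gives $D_{a\cdot z,z}a=\frac12D_{z,z}(a^2)$. Hence
\begin{equation}\label{eq:j3}
D_{a\cdot z,z}b+D_{b\cdot z,z}a=D_{z,z}(a\cdot b).
\end{equation}

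Finally, let $\fj=\fv\cap\fd$, which is an ideal of $\fd$. The Jacobi identity gives $[b,U_fa]=[a\cdot b,f]-\frac12[[a,f],[b,f]]$. So $\fj$ is spanned by the elements $[[a,f],[b,f]]$ with $a,b\in\fm$, and therefore
\begin{equation}\label{eq:j4}
\fj J\subseteq\fm^2.
\end{equation}

\subsection{Vanishing of the obstruction}

\begin{lemma}\label{lem:VV}
$\om(V^-,V^-)=0$.
\end{lemma}

\begin{proof}
Let $Y=\{y\in X^+:[y,X^-]\subseteq\fv\}$. This is an $L_0$-submodule, and it contains $\om(V^-,V^-)$ by \eqref{eq:c3}. So we may assume that $Y\ne0$. By Lemma \ref{lem:irr}, $\ang{Y,X^+}$ then spans $J$.

Let $y\in Y$ and $z\in X^+$. Then $D=D_{y,z}$ lies in $\fj$, so $2D_{Dz,z}=[D,D_{z,z}]\in\fj$. Also $D_{z,z}y\in Y$. Hence \eqref{eq:j2} gives
\begin{equation}\label{eq:j5}
D_{\ang{y,z}\cdot z,\,z}\in\fj.
\end{equation}

For $z$ outside a proper subspace of $X^+$, there is $y\in Y$ with $\ang{y,z}=e+c$, $c\in\fm$. By \eqref{eq:j1} and \eqref{eq:j4}, $\ang{c\cdot y,z}\in c+\fm^2$. Replacing $y$ by $y-c\cdot y\in Y$, we may assume that $\ang{y,z}=e+b$ with $b\in\fm^2$. By \eqref{eq:j5} and \eqref{eq:j4}, $D_{z,z}+D_{b\cdot z,z}$ maps $\fm$ into $\fm$. So does $D_{b\cdot z,z}$, since for $a\in\fm$ equation \eqref{eq:j3} gives
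\[D_{b\cdot z,z}a=D_{z,z}(a\cdot b)-D_{a\cdot z,z}b\in\fm.\]
Thus $D_{z,z}\fm\subseteq\fm$ for all $z$ outside a proper subspace, and hence for all $z$. So $\fm$ is an $L_0$-submodule of $V^+$, and $\fm=0$. Then $\dim V^-=1$, and the lemma holds because $\om$ is alternating.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:exp}]
Define $\varphi:X^+\to J$ by $\varphi(x)=\om(f,\bar x)$. By Lemma \ref{lem:VV}, equations \eqref{eq:c2} and \eqref{eq:c3} give
\[\varphi(x)\cdot y=\varphi(y)\cdot x\quad\text{and}\quad[\om(U_fa,\bar x),f]=[\varphi(x),U_fa].\]
Applying the second equation to $e$ yields $\om(U_fa,\bar x)=a\cdot\varphi(x)$. Now take $d=[a,f]$ in \eqref{eq:c1}. Since $[d,f]=-2U_fa$ and $[d,\bar x]=-\overline{a\cdot x}$, we get $2a\cdot\varphi(x)=-2a\cdot\varphi(x)-\varphi(a\cdot x)$. As $p=5$, this says that
\[\varphi(a\cdot x)=a\cdot\varphi(x).\]
So the image of $\varphi$ contains $\om(V^-,X^-)$, and $\varphi$ is onto by Lemma \ref{lem:local}.

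Choose $z$ with $\varphi(z)=e$. Then $x=\varphi(x)\cdot z$ for all $x\in X^+$. In particular $\varphi$ is injective, $X^+=J\cdot z$, and $a\cdot(b\cdot z)=(a\cdot b)\cdot z$. For $D\in\fd$, equation \eqref{eq:c1} gives $\varphi(Dz)=De=0$, so $Dz=0$. Consequently $\partial=D_{z,z}$ is central in $\fd$.

By \eqref{eq:j1}, $\ang{a\cdot z,z}=\partial a$, and
\[\partial(a\cdot b)=\ang{a\cdot(b\cdot z),z}=a\cdot\partial b+D_{b\cdot z,z}a.\]
Thus $D_{b\cdot z,z}a=b\cdot\partial a$. Now $0=[\partial,D_{a\cdot z,z}]=D_{(\partial a)\cdot z,z}$, and applying this to $a$ gives $(\partial a)^2=0$. Hence $\partial J\subseteq\fm$, and by \eqref{eq:j1}
\[\ang{a\cdot z,b\cdot z}=b\cdot\partial a-a\cdot\partial b\in\fm.\]
This contradicts $J=\ang{X^+,X^+}$. So $\om_x=0$ for all $x\in X^+$, and Lemma \ref{lem:om} completes the proof.
\end{proof}

\section{Primeness of the extreme Jordan pair}\label{sec:V}

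\emph{Here $\K$ is again an arbitrary field of characteristic $\neq2,3$.}

\subsection{Nondegeneracy}
By Theorem \ref{thm:exp}, a subspace of $L$ that is stable under $\Aut(L)$ is stable under $\ad X$, and so is an ideal. The next deduction is the one used in \cite{GLN} for $p\neq5$.

\begin{corollary}\label{cor:nd}
If $z\in L$ and $(\ad z)^2=0$, then $z=0$. Consequently $V$ is nondegenerate, that is, $U_s=0$ implies $s=0$. In particular, $V^+=0$ if and only if $V^-=0$.
\end{corollary}

\begin{proof}
The elements $z$ with $(\ad z)^2=0$ span an ideal. A Lie algebra generated by such elements is locally nilpotent \cite{Z1,ZK}, and a simple Lie algebra is not. So this ideal is $0$. If $s\in V^\sg$ and $U_s=0$, then $(\ad s)^2=0$ by degrees.
\end{proof}

\begin{remark}
The corollary fails when $p=3$. The Witt algebra of derivations of $\K[x_1,x_2]/(x_1^3,x_2^3)$, graded by the degree in $x_1$, is simple and $5$-graded with $L_{-2}=0\ne L_2$.
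\end{remark}

\subsection{Ideals}
\emph{Suppose in this subsection that $V\ne0$.} A Jordan pair is \emph{strongly prime} if it is nondegenerate and any two nonzero ideals have nonzero intersection.

\begin{proposition}\label{prop:prime}
If $I$ is a proper ideal of $V$ and $V/I$ is nondegenerate, then $I=0$. Hence $V$ is strongly prime.
\end{proposition}

\begin{proof}
Let $x\in X^+$, $y\in X^-$, $\xi\in\K$ and $g=\exp(\xi x)\exp(y)$. Let $B\in\End(V^+)$ and $B'\in\End(V^-)$ be the diagonal blocks of $g$ and $g^{-1}$. For $s\in V^+$, the part of degree $4$ of $(\ad gs)^2=g(\ad s)^2g^{-1}$ gives $U_{Bs}=BU_sB'$. Moreover
\[B=\sum_{k=0}^4\frac{\xi^k}{(k!)^2}(\ad x)^k(\ad y)^k\big|_{V^+}.\]
By the PBW theorem, $B$ is a linear combination of products of at most $8$ derivations from $\ad L_0$.

Let $s\in I^+$, and suppose that $b_0=Bs\notin I^+$. Since $V/I$ is nondegenerate, there are $t_n\in V^-$ such that no term of the sequence $b_{n+1}=U_{b_n}t_n$ lies in $I^+$. But $b_n=Ba_n$, where $a_0=s$ and $a_{n+1}=U_{a_n}B't_n$. The element $a_4$ is a Jordan monomial with $16$ factors $s$. After at most $8$ derivations are applied, each term still has a factor $s$. So $b_4\in I^+$, a contradiction.

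Thus $Bs\in I^+$ for all $\xi$. The coefficient of $\xi$ is $[[x,y],s]$, so $I^+$ is an $L_0$-submodule. The same holds for $I^-$. If $I^\sg\ne0$, then $I^\sg=V^\sg$, and $I^{-\sg}\ne0$ by nondegeneracy, so $I=V$. This proves the first claim. The second follows because every nonzero nondegenerate Jordan pair has a nonzero strongly prime quotient \cite{Z2}.
\end{proof}

\begin{lemma}\label{lem:der}
A derivation $\delta$ of $V$ that kills a nonzero $\fv$-submodule $W$ of $V^\sg$ is zero.
\end{lemma}

\begin{proof}
Take $\sg=+$, and let $Y=\{t\in V^-:U_Wt=0\}$. This is a $\fv$-submodule, so $(W,\{V^-,W,V^-\})$ and $(\{V^+,Y,V^+\},Y)$ are ideals of $V$. Their intersection $Z$ satisfies $U_{Z^+}Z^-=0$. If $z\in Z^+$ and $t\in V^-$, then $U_{U_zt}=U_zU_tU_z=0$, so $z=0$ by nondegeneracy. Hence $Z^+=0$, and then $Z^-=0$ by the same identity. As $V$ is strongly prime, $Y=0$.

For $w\in W$ and $t\in V^-$ we have $U_wt\in W$, so $U_w\delta t=\delta(U_wt)=0$. Hence $\delta V^-\subseteq Y=0$. The same argument with the signs reversed, and with $V^-$ in place of $W$, gives $\delta V^+=0$.
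\end{proof}

For $t\in V^{-\sg}$, the \emph{homotope} at $t$ is the Jordan algebra $V^\sg$ with product $\frac12\{a,t,b\}$. We say that $V$ has \emph{PI type} if, for some $t\ne0$, the homotope at $t$ satisfies a Jordan polynomial identity that is nonzero in the free special Jordan algebra. The identity can be taken multilinear, so this property survives field extension.

\section{Hermitian forms}\label{sec:herm}

\emph{In this section $L$ is infinite dimensional, $V\ne0$, and $V$ does not have PI type.}

\subsection{The associative envelope of $V$}
Since $X$ generates $L$, the pair $V$ acts faithfully on $X$. Identify $s\in V^\sg$ with $(s,-s)\in\End(X)\times\End(X)^\op$, and let $A$ be the subalgebra generated by $V$. The exchange is an involution of $A$ with $s^*=-s$. The first component makes $X$ an $A$-module, and $a=0$ if and only if $aX=a^*X=0$. The algebra $L_0$ acts on $A$ by derivations commuting with $*$.

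We have $A=\bigoplus A_{\sg\tau}$, where $A_{\sg\tau}$ is spanned by the words that begin in $V^\sg$ and end in $V^{-\tau}$. So $A_{\sg\tau}X^\tau\subseteq X^\sg$, and the $A_{\sg\tau}$ multiply like matrix units. Put
\[C=A_{++},\qquad N=A_{+-}.\]

We use the existence of a hermitian ideal, due to Zelmanov \cite{Z2} (see also D'Amour \cite{D}). It says that the free special Jordan triple system on countably many generators has a nonzero ideal $\mathcal H$, stable under substitutions, such that
\begin{equation}\label{eq:tads}
z_1z_2\cdots z_n+z_n\cdots z_2z_1\in\mathcal H\quad\text{for odd $n$ and }z_1,\dots,z_n\in\mathcal H.
\end{equation}

\begin{lemma}\label{lem:A}
\begin{itemize}
\item[(i)] $CX^+=X^+$ and $AX=X$. No nonzero element of $X$ or $A$ is killed on the left by $A$, and none of $X^+$ or $N$ by $C$.
\item[(ii)] $V^\sg$ is the set of all skew elements of $A_{\sg,-\sg}$.
\item[(iii)] $C$ is generated as an ideal by $[C,C]$.
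\end{itemize}
\end{lemma}

\begin{proof}
(i): The two equalities follow from Lemma \ref{lem:irr}. Suppose that $x\in X^+$ and $V^-x=0$. For $y\in X^-$, the element $[x,y]$ kills $V^-$, and hence kills $V^+$ by Lemma \ref{lem:der}. So $[x,sy]=[s,[x,y]]=0$ for $s\in V^+$. Thus $[x,X^+]=0$ and $x=0$. With the symmetric statement, this proves the claims about $X$ and $X^+$. If $Aa=0$, it follows that $aX=0$ and $a^*X=a^*AX=0$, so $a=0$. The claim about $N$ is proved in the same way.

(ii): Let $I$ be the span of the values of the multilinear elements of $\mathcal H$ at elements of $V^+\cup V^-$. It is an $L_0$-invariant ideal of $V$, so $I=0$ or $I=V$.

Suppose that $I=0$. Choose a multilinear element of $\mathcal H$ in which the word $x_1x_2\cdots x_n$ occurs. Fix $0\neq t\in V^-$, and for $s_1,\dots,s_n\in V^+$ substitute $x_i=s_i$ for odd $i$ and $x_i=ts_it$ for even $i$. Only the words in which odd and even indices alternate survive. They form a nonzero Jordan polynomial that vanishes on the homotope at $t$. This is excluded, so $I=V$.

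The skew elements of $A_{\sg,-\sg}$ are spanned by sums of an odd word and its reverse. So (ii) follows from \eqref{eq:tads}.

(iii): Let $C'$ be the ideal of $C$ generated by $[C,C]$. The elements $cnd^*-dn^*c^*$, with $c,d\in C'$ and $n\in N$, span an $L_0$-submodule of $V^+$. If this submodule is $0$, then $csc^*=0$ for all $c\in C'$ and $s\in V^+$. Taking $c=[s_1t,s_2t]$, we see that each homotope $V^+$ satisfies $[x_1,x_2]x_3[x_2,x_1]=0$. The left side is a nonzero Jordan polynomial, so this is excluded. Hence $V^+\subseteq C'N$, and $C=V^+A_{-+}\subseteq C'$.
\end{proof}

By (ii), each $c\in C$ acts on $V$ by the derivation $\ad(c-c^*)$, which sends $s\in V^+$ to $cs+sc^*$. For $c=st$ this is the action of $[s,t]$.

\subsection{Construction of the form}
Let $M$ be the space of bilinear maps $F:X^+\times X^+\to N$, and let $\kappa\in M$ be the bracket $\kappa(x,y)=[x,y]$. For $c\in C$ define operators on $M$ by
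\begin{alignat*}{2}
(c_1F)(x,y)&=F(cx,y),&\qquad (c_2F)(x,y)&=F(x,cy),\\
(c_3F)(x,y)&=cF(x,y),&\qquad (c_4F)(x,y)&=F(x,y)c^*.
\end{alignat*}
Operators with different subscripts commute. The maps $c\mapsto c_1,c_2$ reverse products, and $c\mapsto c_3,c_4$ preserve them. So $\nabla(c)=c_3+c_4-c_1-c_2$ is a representation of the Lie algebra $C$.

\begin{lemma}\label{lem:nabla}
For all $c\in C$ we have $\nabla(c)\kappa=0$ and $(c_1-c_3)(c_1-c_4)\kappa=0$.
\end{lemma}

\begin{proof}
Let $\fc=\{c\in C:\nabla(c)\kappa=0\}$. This Lie subalgebra contains $V^+V^-$ by the Jacobi identity. The span of $V^+V^-$ is a Lie ideal of $C$, because
\[[c,st]=(cs+sc^*)t-s(c^*t+tc).\]
It generates $C$, so the identity $[ab,c]=[a,bc]+[b,ca]$ shows that it contains $[C,C]$. Hence
\begin{equation}\label{eq:inv}
\nabla(g)\nabla(c)\kappa=\nabla([g,c])\kappa=0\quad\text{for }g\in\fc,\ c\in C.
\end{equation}

Let $c\in\fc$. Then $c_1,\dots,c_4$ are commuting operators with $(c_1+c_2)\kappa=(c_3+c_4)\kappa$. Expanding the power sums gives
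\begin{equation}\label{eq:pow}
F:=\nabla(c^2)\kappa=-2(c_1-c_3)(c_1-c_4)\kappa,\qquad \nabla(c^3)\kappa=\tfrac32(c_3+c_4)F.
\end{equation}
By \eqref{eq:inv}, $\nabla(\fc)$ kills both $F$ and $(c_3+c_4)F$. The first fact shows that the values of $F$ span a $\fv$-submodule $W$ of $V^+$. The two together show that $([g,c]_3+[g,c]_4)F=0$ for $g\in\fc$, that is, $[\fc,c]$ kills $W$. By Lemma \ref{lem:der}, either $F=0$ or $[\fc,c]$ acts trivially on $V$.

The elements $c$ of the second kind form a subspace of $\fc$. It is proper, since otherwise the operators $\{s,t,\,\cdot\,\}$ would commute and the homotopes would be associative. So the quadratic map $c\mapsto\nabla(c^2)\kappa$ vanishes on $\fc$. Being closed under squares and commutators, $\fc$ is a subalgebra. Hence $\fc=C$, and \eqref{eq:pow} gives the second assertion.
\end{proof}

\begin{proposition}\label{prop:h}
There is a bilinear map $h:X\times X\to A$, with $h(X^\sg,X^\tau)\subseteq A_{\sg,-\tau}$, such that $h(ax,y)=ah(x,y)$, $h(x,y)^*=h(y,x)$, and
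\[[x,y]=h(y,x)-h(x,y)\quad\text{for }x,y\in X^+.\]
\end{proposition}

\begin{proof}
Make $M$ a $C$-bimodule by $cFd=c_3d_1F$. By Lemma \ref{lem:A}, each of the conditions $CF=0$, $FC=0$, $[C,C]F=0$ and $F[C,C]=0$ forces $F=0$. Put
\[\beta(c,d)=(c_1-c_3)(d_1-d_4)\kappa.\]
This is a derivation in $c$, and it is alternating by Lemma \ref{lem:nabla}. So it is a derivation in each variable. Expanding $\beta(ac,bd)$ in the two possible orders gives $\beta(a,b)[c,d]=[a,b]\beta(c,d)$. Replacing $c$ by $wc$, we obtain
\[\beta(a,b)\,w\,[c,d]=[a,b]\,w\,\beta(c,d)\]
for $w$ in the unital hull of $C$. So if $\sum u_i[a_i,b_i]v_i=0$, then $\sum u_i\beta(a_i,b_i)v_i$ is killed on the right by $C$ and vanishes. By Lemma \ref{lem:A}(iii), there is therefore a bimodule homomorphism $\theta:C\to M$ with $\theta([c,d])=\beta(c,d)$.

Define $H\in M$ by $H(cx,y)=\theta(c)(x,y)$. This is well defined, because $d\,\theta(c)(x,y)=\theta(d)(cx,y)$ and no nonzero element of $N$ is killed by $C$. By construction,
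\begin{equation}\label{eq:H}
(c_1-c_3)H=0,\qquad(c_1-c_3)(d_1-d_4)\kappa=[c,d]_1H.
\end{equation}
Let $F^*$ denote $F$ followed by $*$. This operation interchanges $c_3$ and $c_4$, and $\kappa^*=-\kappa$. Applying it to \eqref{eq:H}, and interchanging $c$ and $d$ in the second equation, gives
\[(c_1-c_4)H^*=0,\qquad(d_1-d_4)(c_1-c_3)\kappa=[c,d]_1H^*.\]
Subtracting, and using $[c_1,d_1]=-[c,d]_1$, we get $[c,d]_1(\kappa+H-H^*)=0$. Hence
\[\kappa=H^*-H.\]

To see that $H$ is hermitian, we first observe:
\begin{equation}\label{eq:uniq}
\text{if }d_1F=d_3F=d_4F\text{ for all }d\in C,\text{ then }F=0.
\end{equation}
Indeed $c_3d_3F=d_4c_3F=(dc)_4F=(dc)_3F$, so $[C,C]F=0$. Now $\nabla(c)\kappa=0$ gives $(c_2-c_4)H=(c_2-c_3)H^*$. The left side is killed by $d_1-d_3$ and the right side by $d_1-d_4$, so both vanish by \eqref{eq:uniq}. Therefore $\tilde H(x,y)=H(y,x)^*$ satisfies $(c_1-c_3)\tilde H=0$. Since $\kappa$ is alternating, also $\kappa=\tilde H^*-\tilde H$. So $F=H-\tilde H$ equals $F^*$, and \eqref{eq:uniq} gives $H=\tilde H$.

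Finally, put $h(ax,by)=aH(x,y)b^*$ for $x,y\in X^+$ and $a,b\in A_{++}+A_{-+}$. If $\sum a_ix_i=0$ with $a_i\in A_{-+}$, then $\sum a_iH(x_i,y)$ is killed on the left by $N$, hence by $A$, and so is zero. Thus $h$ is well defined on $X\times X$, and it has the stated properties.
\end{proof}

By Lemma \ref{lem:irr}(ii), the form $h$ is nondegenerate.

\begin{proposition}\label{prop:prod}
The algebra $A$ is $*$-simple, and for $x\in X^+$, $y\in X^-$, $z\in X$,
\begin{equation}\label{eq:prod}
[[x,y],z]=\big(h(y,x)-h(x,y)\big)z+h(z,x)y-h(z,y)x.
\end{equation}
\end{proposition}

\begin{proof}
Put $k=h(y,x)-h(x,y)$. For $s\in V^+$,
\[[[x,y],s]=-[x,sy]=h(x,sy)-h(sy,x)=-h(x,y)s-sh(y,x)=[k,s].\]
By Lemma \ref{lem:der}, the derivations $\ad[x,y]$ and $\ad k$ agree on $V$, and hence on $A$. So the difference $E(x,y,z)$ of the two sides of \eqref{eq:prod} is $A$-linear in $z$.

Let $z\in X^+$. Then $[[x,y],z]-[[z,y],x]=[x,z]y$. The right side of \eqref{eq:prod} satisfies the same identity, because $[x,z]=h(z,x)-h(x,z)$. So $E(x,y,z)=E(z,y,x)$, and $E$ is $C$-linear in both $x$ and $z$. Its values are therefore killed by $[C,C]$, and they vanish by Lemma \ref{lem:A}. Since $X=AX^+$, this proves \eqref{eq:prod}.

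Let $I\ne0$ be a $*$-ideal of $A$. By Lemma \ref{lem:A}(i), $I$ meets $N$ or $A_{-+}$, and by symmetry we may assume that $I\cap N\ne0$. If all $n\in I\cap N$ were symmetric, we would have $cn=nc^*$, and so $cdn=nd^*c^*=dcn$, for $c,d\in C$. This contradicts Lemma \ref{lem:A}. So $I\cap V^+\ne0$. As $L_0$ acts on $A$ by inner derivations, $I$ contains $V^+$, and then also $V^-$. Hence $I=A$.
\end{proof}

\subsection{The algebra $R$}

\begin{proposition}\label{prop:herm}
$L\simeq\fL(R)$ for an infinite dimensional central $*$-simple algebra $R$.
\end{proposition}

\begin{proof}
Let $B$ be the span of the operators $(x,y):z\mapsto h(z,x)y$, acting on the right of $X$. The adjoint with respect to $h$ is an involution of $B$ with $(x,y)^*=(y,x)$. Let $X^*$ be a copy of $X$, and form the Morita context algebra with involution
\[R=\begin{bmatrix}A&X\\X^*&B\end{bmatrix},\qquad xy^*=h(x,y),\quad x^*y=(x,y).\]
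If $0\ne r\in R$, then $(A+X)r(A+X^*)$ is a nonzero subset of $A$, by Lemma \ref{lem:A}(i) and the nondegeneracy of $h$. Since $A$ is $*$-simple and generates $R$ as an ideal, $R$ is $*$-simple.

Grade $R$ by giving $A_{\sg,-\sg}$ degree $\sg2$, giving $X^\sg$ and $(X^\sg)^*$ degree $\sg1$, and giving $A_{\sg\sg}$ and $B$ degree $0$. The map $x\mapsto x-x^*$ identifies $X^\sg$ with $\Sk(R)_{\sg1}$, and multiplying out a double commutator gives the right side of \eqref{eq:prod}. So $\Sk(R)$ envelops the Kantor pair $P$ of $L$.

The centroid of $R$ has degree $0$, since it has no nonzero nilpotent elements. Its symmetric part therefore embeds in the centroid of $P$, and $R$ is central. The simple pair $P$ is spanned by its triple products, so it lies in $R^\flat$. Hence the simple algebra $\fL(R)$ envelops $P$, and $L\simeq\fL(R)$ by Subsection \ref{subsec:term}.
\end{proof}

\section{Finitary algebras and the structure theorem}\label{sec:PI}

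\emph{In the first two subsections $L$ is infinite dimensional, $V\ne0$, and $V$ has PI type.}

\subsection{A representation by operators of finite rank}
We use the following results.

(a) (Montaner \cite{M}.) A strongly prime Jordan pair $V$ embeds in its central closure $\mathcal CV$. This is a strongly prime Jordan pair over a field $\mathcal C\supseteq\K$, it is spanned by $V$, and each element of $\mathcal C$ maps some nonzero element of $V$ into $V$. If a nonzero element of $V$ has a PI local algebra, as happens when $V$ has PI type, then $\mathcal CV$ has nonzero socle.

(b) (Zelmanov and Kostrikin \cite{ZK}; see also \cite{CSUW}.) A Lie algebra generated by finitely many elements $z$ with $(\ad z)^2L\subseteq\K z$ is finite dimensional.

(c) (Stavrova \cite{St}.) A finite dimensional central simple Lie algebra with a nontrivial $5$-grading equals $[\Lie G,\Lie G]$, where the identity component $G$ of its automorphism group is an adjoint absolutely simple group.

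(d) (Baranov and Strade \cite{BS}.) Over an algebraically closed field of characteristic $\ne2,3$, an infinite dimensional simple Lie algebra of operators of finite rank is isomorphic to a finitary special linear, orthogonal or symplectic algebra.

\begin{lemma}\label{lem:finitary}
There is an algebraically closed field $\Omega\supseteq\K$ such that $L_\Omega$ is a finitary special linear, orthogonal or symplectic Lie algebra.
\end{lemma}

\begin{proof}
We may assume that $\K$ is big. By Proposition \ref{prop:prime}, applied to $L_{\mathcal C}$, the surjection $\mathcal C\otimes V\to\mathcal CV$ is injective. If $0\neq v\in V$ and $cv\in V$, then $1\otimes cv-c\otimes v$ lies in its kernel. Hence $\mathcal C=\K$, and $V$ has nonzero socle by (a). So $V$ has an idempotent $(e,f)$ for which $U_eV^-$ is a division algebra, and then $U_eV^-=\K e$. Thus $(\ad e)^2L=\K e$. The images of $e$ under $\Aut(L)$ span an ideal, so $L$ is locally finite by (b).

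The elements $e,[e,f],f$ form an $\mathfrak{sl}_2$-triple with $(\ad e)^3=(\ad f)^3=0$. By a theorem of Jacobson \cite{J1}, $L$ is a direct sum of the standard irreducible modules of dimensions $1$, $2$ and $3$. Let $L^{(j)}$ be the $j$-eigenspace of $\ad[e,f]$ for $|j|\le2$. Then $L^{(2)}=\K e$, $L^{(-2)}=\K f$, and $[e,L^{(1)}]=[f,L^{(-1)}]=0$. So the $L^{(j)}$ form a $5$-grading, even when $p=5$. Here $L^{(1)}\ne0$, since otherwise $L\simeq\mathfrak{sl}_2$.

For a finite subset $F$ of $L^{(1)}$, let $M_F$ be the subalgebra generated by $e$, $f$ and $F$. These are finite dimensional subalgebras with directed union $L$. Each $M_F$ is generated as an ideal by $e$. Its quotient $S_F$ by a maximal ideal is therefore simple and $5$-graded, with top component spanned by the image of $e$. By (c), $S_F$ is of Chevalley type. Its grading comes from a cocharacter, which may be taken dominant, so $e$ maps to a highest root vector.

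Choose an ultrafilter on the set of all $F$ that contains $\{F:F\supseteq F_0\}$ for every $F_0$, and let $\Omega$ be the corresponding ultrapower of $\K$. The quotient maps induce a nonzero, hence injective, homomorphism from $L_\Omega$ to the ultraproduct of the $S_F$. So $\dim S_F$ tends to infinity along the ultrafilter. Thus almost every $S_F$ is $\mathfrak{psl}(W_F)$, $\mathfrak{so}(W_F)$ or $\mathfrak{sp}(W_F)$, and $e$ is represented on $W_F$ by an operator of rank $1$ or $2$.

The ultraproduct $W$ of the $W_F$ is infinite dimensional over $\Omega$, and $L_\Omega$ embeds in $\End_\Omega(W)/\Omega\,\mathrm{id}$. The operators of finite rank map isomorphically onto an ideal of this quotient. That ideal contains the image of $e$, and hence the image of $L_\Omega$. Now apply (d).
\end{proof}

\subsection{Descent}\label{subsec:descent}

\begin{proposition}\label{prop:PI}
$L\simeq\fL(R)$ for an infinite dimensional central $*$-simple algebra $R$.
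\end{proposition}

\begin{proof}
By Lemma \ref{lem:finitary}, $L_\Omega=Q^\flat$ for a central $*$-simple $\Omega$-algebra $Q$ of the following kind. In the orthogonal and symplectic cases, $Q$ consists of the operators of finite rank having an adjoint. In the special linear case, $Q=Q^0\times(Q^0)^\op$, where $Q^0$ is the algebra of operators of finite rank attached to a dual pair of spaces. In each case $Z(Q)=0$, and $L_\Omega$ has codimension at most $1$ in $\Sk(Q)$.

For $q\in Q$ define $\ell(q)\in\End(\Sk(Q))$ by $\ell(q)z=qz+zq^*$. Then $\ell(a)=\ad a$ for skew $a$. The operator $\ell(q)\ell(q')-\ell(qq')$ sends $z$ to $qzq'^*+q'zq^*$, so it has finite rank. On the other hand, $\ell(q)$ has infinite rank if $q\ne0$. To see this in the orthogonal case, fix a vector $w$ with $qw\ne0$, and note that $\ell(q)(w\wedge w')=qw\wedge w'$ for all $w'$ in the infinite dimensional space $\ker q$. The other cases are the same, with symmetric or tensor products. It follows that $Q$ is isomorphic to the quotient of the associative algebra generated by $\ad L_\Omega$ by its ideal of operators of finite rank, with $a\mapsto\ad a$ for $a\in L_\Omega$.

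Let $R$ be the corresponding quotient for $L$ over $\K$. Its formation commutes with field extension, so $R_\Omega\simeq Q$. The involution of $Q$ is $-1$ on $L$, which generates $R$, so it preserves $R$. Hence $R$ is central $*$-simple, and $L=R^\flat=\fL(R)$.
\end{proof}

\subsection{The structure theorem}

\begin{theorem}\label{thm:Lie}
Let $\K$ be any field of characteristic $\ne2,3$, and let $L$ be an infinite dimensional central simple Lie algebra over $\K$ with a $5$-grading such that $L\ne L_0$. Then $L\simeq\fL(R)$ for an infinite dimensional central $*$-simple algebra $R$, which is unique up to isomorphism.
\end{theorem}

\begin{proof}
If $L_{-1}+L_1$ and $L_{-2}+L_2$ are both nonzero, apply Proposition \ref{prop:herm} or \ref{prop:PI}. Otherwise $L$ has a nontrivial $3$-grading. Zelmanov's theorem \cite[Thm.~1]{Z3} with $n=1$ is valid for $p\ne2,3$. It says that $L$ is either $\fL(R)$ for a $*$-simple $R$, or the Tits--Kantor--Koecher algebra of the Jordan algebra of a symmetric bilinear form, or finite dimensional over its centroid. The second of these is a finitary orthogonal algebra, so it too has the form $\fL(R)$. The algebra $R$ is central because $L$ is. Uniqueness is Theorem \ref{thm:Her}(ii).
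\end{proof}

\section{Classification of infinite dimensional simple SP-graded Kantor pairs}\label{sec:inf}

\emph{In this section $R$ is an infinite dimensional central $*$-simple algebra.}

\subsection{Admissible weight decompositions}
Let $\Lambda=-\Lambda$ be a finite subset of $\frac12\Z^2$ contained in one coset of $\Z^2$. A \emph{weight decomposition} of $R$ indexed by $\Lambda$ is a decomposition $R=\bigoplus_{\lm,\mu\in\Lambda}R_{\lm,\mu}$, with zero components allowed, such that
\[R_{\lm,\mu}R_{\mu',\nu}\subseteq\delta_{\mu\mu'}R_{\lm,\nu}\quad\text{and}\quad R_{\lm,\mu}^*=R_{-\mu,-\lm}.\]
It defines a $\Z^2$-grading of $(R,*)$ by $\deg R_{\lm,\mu}=\lm-\mu$. We call the decomposition \emph{admissible} if $\Lambda$ is one of the following sets, where $i\in\{0,1\}$ and the signs are independent:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l}
&\Lambda&R\\\hline
\mathrm{I}&\{0,\ \pm\ep_0,\ \pm\ep_1\}&\text{arbitrary}\\
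\mathrm{II}&\{\pm\frac12\ep_0\pm\frac12\ep_1\}&\text{arbitrary}\\
\mathrm{III}&\{\pm\frac12\ep_i\}&\text{arbitrary}\\
\mathrm{IV}&\{\pm\frac12\ep_i,\ \pm\frac32\ep_i\}&\text{finitary orthogonal}\\
\mathrm{V}&\{\pm\frac12\ep_i,\ \pm\frac12\ep_i\pm\ep_{1-i}\}&\text{finitary orthogonal}
\end{array}
\]
In rows IV and V we require the following. There is a space $W=\bigoplus_{\lm\in\Lambda}W_\lm$ with a nondegenerate symmetric bilinear form, such that $W_\lm\perp W_\mu$ for $\mu\ne-\lm$ and
\[\dim W_\lm\le1\quad\text{whenever }|\lm|=\tfrac32.\]
The algebra $R$ consists of the operators of finite rank on $W$ having an adjoint, $*$ is the adjoint, and $R_{\lm,\mu}$ is the block that maps $W_\mu$ to $W_\lm$.

\begin{construction}[The SP-graded Kantor pair $\fP(R)$]
Suppose that $R$ has an admissible weight decomposition. Then $|\lm-\mu|\le2$ for $\lm,\mu\in\Lambda$, except when $\mu=-\lm$ and $|\lm|=\frac32$. In that case $R_{\lm,-\lm}$ has no nonzero skew elements. So $\fL(R)$ is $\BC$-graded, and we let $\fP(R)$ be the SP-graded Kantor pair that it envelops:
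\[\fP(R)^\sg_i=\fL(R)_{\sg\ep_i}.\]
For $u\in W_\Delta$, let ${}^uR$ be $R$ with the weight decomposition $({}^uR)_{u\lm,u\mu}=R_{\lm,\mu}$. This is admissible and belongs to the same row.
\end{construction}

\subsection{Lifting gradings}

\begin{lemma}\label{lem:lift}
Each $\BC$-grading of $\fL(R)$ is induced by a unique $\Z^2$-grading of $(R,*)$. This grading has finite support, and the support of $R^\flat$ lies in $\Delta\cup\{0\}$.
\end{lemma}

\begin{proof}
Let $a,b\in R^\flat$ have homogeneous images in $\fL(R)$, and give $[a,b]$ the sum of their degrees. Such commutators span $R^\flat$, so they generate $R$. Over an infinite field $\Omega\supseteq\K$, the grading gives an action of $(\Omega^\times)^2$ on $\fL(R_\Omega)$. It lifts to $R_\Omega$ by Theorem \ref{thm:Her}(ii), and our commutators are eigenvectors with the assigned characters. So the spans of their products of each given total degree form a grading of $(R,*)$, which is clearly the only possible one.

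A nonzero skew central element $z$ has $z^2\in\K^\times1$. So if $z$ is homogeneous, its degree is $0$. This proves the claim about $R^\flat$.

Now let $a\in R_g$. If $a$ is skew and $|g|>4$, then $[a,R^\flat]=0$ by degrees. So $a$ is central, and $a=0$. If $a$ is symmetric and $|g|>6$, then the skew elements $ab+ba$, $b\in R^\flat$, vanish by the previous case. So $a$ anticommutes with $R^\flat$, and therefore commutes with $[R^\flat,R^\flat]=R^\flat$. Hence $aR^\flat=0$ and $a=0$.
\end{proof}

\begin{proposition}\label{prop:weights}
Suppose that $\fL(R)$ is $\BC$-graded and that its support contains a short root. Then the lifted grading of $R$ is defined by an admissible weight decomposition.
\end{proposition}

\begin{proof}
We first recall Smirnov's construction \cite{Sm}. Let $Q$ be a simple algebra with a $\Z^2$-grading of finite support. Order $\Z^2$ lexicographically, reversing the order if necessary, so that the support lies in $[-n,n]$ with $Q_n\ne0$. Put $Q_{\lm,\mu}=Q_{\lm-n}Q_nQ_{-\mu}$. These spaces span $QQ_nQ=Q$. For $\mu\ne\mu'$ we have $Q_nQ_{-\mu}Q_{\mu'-n}Q_n=0$ by degrees. So the $Q_{\lm,\mu}$ multiply like matrix units, their sum is direct, and $\deg Q_{\lm,\mu}=\lm-\mu$. Call $\lm$ a weight if $Q_{\lm,\lm}\ne0$. By simplicity, $Q_{\lm,\mu}Q_{\mu,\nu}=Q_{\lm,\nu}\ne0$ for all weights $\lm,\mu,\nu$. It follows that every such decomposition of the graded algebra $Q$ is given by the formula above, up to a translation of the weights.

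For $\lm=a\ep_0+b\ep_1$, put $\lm'=a+b$ and $\lm''=a-b$. Then $|\lm|=\max(|\lm'|,|\lm''|)$, and the short roots are the elements with $|\lm'|=|\lm''|=1$.

\emph{Suppose that $R=R^0\times(R^0)^\op$.} The centroid of $R$ has degree $0$, so $R^0$ is graded. Let $\Lambda_0$ be its set of weights. For $\lm\ne\mu$ we have $R^0_{\lm,\mu}=[R^0_{\lm,\lm},R^0_{\lm,\mu}]$, so $|\lm-\mu|\le2$. Hence the points $(\lm',\lm'')$ lie in a square of side $2$, and $\lm'-\lm''$ has constant parity. A translate of $\Lambda_0$ is therefore contained in the set I or the set II. After translating, put $R_{\lm,\mu}=R^0_{\lm,\mu}\times(R^0_{-\mu,-\lm})^\op$.

\emph{Suppose that $R$ is simple}, with set of weights $\Lambda$. Applying $*$ gives a second decomposition, with weights $-\Lambda$. By uniqueness, after a translation we have $\Lambda=-\Lambda$ and a weight decomposition. If $\Lambda=\{\pm\lm\}$, then $2\lm$ is a short root and we are in row III. So assume that $|\Lambda|\ge3$.

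Let $\lm\neq0$ and $\mu\ne\lm$ be weights. Put $\nu=\lm$ if $\mu\ne-\lm$, and let $\nu$ be any weight other than $\pm\lm$ if $\mu=-\lm$. For $r\in R_{\lm,\nu}$ and $s\in R_{\nu,\mu}$, we have $[r-r^*,s-s^*]=rs-(rs)^*$. Hence $q-q^*\in R^\flat$ for all $q\in R_{\lm,\mu}$. By Lemma \ref{lem:lift} it follows that
\begin{itemize}
\item[(1)] $|\lm-\mu|\le2$ whenever $\mu\ne-\lm$;
\item[(2)] if $|\lm|>1$, then all elements of $R_{\lm,-\lm}$ are symmetric.
\end{itemize}
If $|\lm|\le1$ for all weights, then $\Lambda$ is contained in one of the sets I, II, III, according to its coset modulo $\Z^2$.

Suppose instead that $|\lm|>1$ for some weight $\lm$. By (2), $*$ fixes the centroid of $R$, which is therefore $\K$. Also $cn=nc^*$, and hence $[c,d]n=0$, for $c,d\in R_{\lm,\lm}$ and $n\in R_{\lm,-\lm}$. So the simple algebra $R_{\lm,\lm}$ is commutative. It is thus a field, isomorphic to the centroid of $R$, and $R_{\lm,\lm}=\K e$ for an idempotent $e$.

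By the structure theory of simple rings with a minimal left ideal \cite[Ch.~IV]{J2}, $R$ is the algebra of operators of finite rank on $W=Re$ having an adjoint with respect to a nondegenerate symmetric or alternating form. The spaces $W_\mu=R_{\mu,\lm}$ give the decomposition of $W$. Since $\dim W_\lm=1$, condition (2) shows that the form is symmetric. Likewise $\dim W_\mu=1$ whenever $|\mu|>1$. As $W$ is infinite dimensional, some weight $\mu_0$ has $|\mu_0|\le1$.

For weights $\mu\ne\pm\nu$, condition (1) says that
\[|\mu'|+|\nu'|\le2\quad\text{and}\quad|\mu''|+|\nu''|\le2.\]
After applying an element of $W_\Delta$, we may assume that $|\lm'|>1$. If $\lm'\in\Z$, then $|\lm'|=2$, and $\mu'=0$ for all weights $\mu\ne\pm\lm$. No difference of weights is then a short root, contrary to hypothesis. So $\mu',\mu''\in\{\pm\frac12,\pm\frac32\}$ for all weights $\mu$, and $\mu_0=\pm\frac12\ep_i$ for some $i$. In the coset of $\mu_0$, the other candidates are $\pm\frac32\ep_i$ and $\pm\frac12\ep_i\pm\ep_{1-i}$. By (1) these two kinds do not both occur. So we are in row IV or row~V.
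\end{proof}

\subsection{Classification}

\begin{theorem}\label{thm:inf}
Let $\K$ be any field of characteristic $\ne2,3$. Let $R$ and $R'$ denote infinite dimensional central $*$-simple $\K$-algebras with admissible weight decompositions such that $\fP(R)\ne0$ and $\fP(R')\ne0$.
\begin{itemize}
\item[(i)] $\fP(R)$ is an infinite dimensional central simple SP-graded Kantor pair.
\item[(ii)] Every infinite dimensional central simple SP-graded Kantor pair over $\K$ is graded-isomorphic to some $\fP(R)$.
\item[(iii)] $\fP(R)$ and $\fP(R')$ are graded-isomorphic if and only if $R$ and $R'$ are isomorphic as $\Z^2$-graded algebras with involution.
\item[(iv)] ${}^u\fP(R)=\fP({}^uR)$ for all $u\in W_\Delta$.
\end{itemize}
\end{theorem}

\begin{proof}
We use the correspondence of Subsection \ref{subsec:term}. Part (i) follows from Theorem \ref{thm:Her}(i). For (ii), the enveloping simple algebra is some $\fL(R)$ by Theorem \ref{thm:Lie}, and Proposition \ref{prop:weights} applies to its $\BC$-grading. For (iii), a graded isomorphism $\fL(R)\to\fL(R')$ lifts to $R\to R'$ by Theorem \ref{thm:Her}(ii), and the lift is graded by the uniqueness in Lemma \ref{lem:lift}. The converse is clear. Finally, ${}^u\fL(R)=\fL({}^uR)$, which gives (iv).
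\end{proof}

For the zero SP-grading, the weights can be taken on the line through $\ep_0$, so only rows I, III and IV are needed. In row I, put $X^\sg=R_{\sg\ep_0,0}$ and $h(x,y)=xy^*$. We obtain the following result, which extends the theorem announced in \cite{AFS} to characteristic $5$.

\begin{corollary}
An infinite dimensional central simple Kantor pair over a field of characteristic $\ne2,3$ is a Jordan pair, or the pair $(X^-,X^+)$ of a hermitian form with products given by \eqref{eq:prod}, or the pair $\fP(R)$ of a finitary orthogonal algebra with weights $\pm\frac12\ep_0,\pm\frac32\ep_0$.
\end{corollary}

\section{Classification of finite dimensional simple SP-graded Kantor pairs}\label{sec:fin}

\subsection{Marked Tits indices}
Let $G$ be an adjoint absolutely simple group over $\K$, with absolute root system $\Sigma$ and Dynkin diagram $\Pi$. For $S\subseteq\Pi$, let $\chi_S$ be the linear function on the root lattice that is $1$ on $S$ and $0$ on $\Pi\setminus S$. Put $\chi_{(S,T)}=\chi_S\alpha_1+\chi_T\alpha_2$. As in \cite{AF}, let $\SPA(\Pi)$ be the set of pairs $(S,T)$ such that $\chi_{(S,T)}(\Sigma)$ lies in $\Delta\cup\{0\}$ and contains a short root. These pairs can be read from the extended diagram \cite[Prop.~7.1.5]{AF}.

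We need two statements about root systems from \cite{AF}. First, suppose that $\rho$ is a homomorphism of root lattices such that $\rho(\Sigma)$ lies in $\Delta\cup\{0\}$ and contains a short root. Then the orbit of $\rho$ under the Weyl group of $\Sigma$ contains exactly one element sending $\Pi$ into $\Delta^+\cup\{0\}$, and this element is $\chi_{(S,T)}$ for a unique $(S,T)\in\SPA(\Pi)$ \cite[Lemma~1.3.1, Prop.~7.1.2]{AF}. Second, for $u\in W_\Delta$, the pair $u*(S,T)$ obtained in this way from $u\circ\chi_{(S,T)}$ is computed on the diagram in \cite[Thm.~8.3.2]{AF}.

Let $\SPA(G)$ be the set of $(S,T)\in\SPA(\Pi)$ such that $S$ and $T$ are unions of distinguished orbits in the Tits index of $G$.

\begin{construction}[The SP-graded Kantor pair $\fP(G;S,T)$]
Fix a maximal split torus $\mathbf S$ of $G$ and a minimal parabolic subgroup containing it. By the theory of Borel and Tits \cite{BT}, $\chi_S$ and $\chi_T$ are cocharacters of $\mathbf S$ exactly when $S$ and $T$ are unions of distinguished orbits. So each $(S,T)\in\SPA(G)$ defines a $\BC$-grading of $[\Lie G,\Lie G]$. This algebra is central simple, and $G$ is the identity component of its automorphism group \cite[\S4.1]{BDS}. Let $\fP(G;S,T)$ be the SP-graded Kantor pair that it envelops. Any two choices of torus and parabolic subgroup are conjugate under $G(\K)$, so the pair is well defined up to graded isomorphism.
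\end{construction}

\subsection{Classification}

\begin{theorem}\label{thm:fin}
Let $\K$ be any field of characteristic $\ne2,3$.
\begin{itemize}
\item[(i)] If $(S,T)\in\SPA(G)$, then $\fP(G;S,T)$ is a finite dimensional central simple SP-graded Kantor pair.
\item[(ii)] Every finite dimensional central simple SP-graded Kantor pair over $\K$ is graded-isomorphic to some $\fP(G;S,T)$.
\item[(iii)] $\fP(G;S,T)$ and $\fP(G';S',T')$ are graded-isomorphic if and only if some $\K$-isomorphism $G\to G'$ induces a map of Dynkin diagrams carrying $(S,T)$ to $(S',T')$.
\item[(iv)] If $u\in W_\Delta$, then $u*(S,T)\in\SPA(G)$, and ${}^u\fP(G;S,T)$ is graded-isomorphic to $\fP(G;u*(S,T))$.
\end{itemize}
\end{theorem}

\begin{proof}
Part (i) follows from Subsection \ref{subsec:term}.

(ii): By Stavrova's theorem, quoted as (c) in Section \ref{sec:PI}, the enveloping simple algebra is $[\Lie G,\Lie G]$ for some $G$. Its $\BC$-grading is a homomorphism $\mathbb G_m^2\to G$, whose image lies in a maximal split torus $\mathbf S$. Let $\rho$ be the induced map on characters. Order the relative roots first by the height of their images under $\rho$, breaking ties by any linear order, and order $\Sigma$ compatibly. Then $\rho$ sends $\Pi$ into $\Delta^+\cup\{0\}$. So $\rho=\chi_{(S,T)}$ for some $(S,T)\in\SPA(\Pi)$. Since $\rho$ comes from $\mathbf S$, we have $(S,T)\in\SPA(G)$.

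(iii): By the uniqueness statement recalled above, $(S,T)$ depends only on the conjugacy class of $\mathbb G_m^2\to G$ over the algebraic closure. A graded isomorphism of pairs induces an isomorphism $G\to G'$ compatible with these homomorphisms, so it carries $(S,T)$ to $(S',T')$. Conversely, an isomorphism $G\to G'$ can be adjusted by an element of $G'(\K)$ so that it matches the chosen tori and parabolic subgroups. If it matches the markings, it then matches the gradings.

(iv): The grading enveloping ${}^u\fP(G;S,T)$ is given by $u\circ\chi_{(S,T)}$. The marking attached to it in the proof of (ii) is $u*(S,T)$, again by uniqueness.
\end{proof}

When $\K$ is algebraically closed, every node of $\Pi$ is a distinguished orbit and every diagram automorphism lifts to $G$. In characteristic $0$, Theorem \ref{thm:fin} then reduces to \cite[Thms.~7.2.4 and 8.3.1]{AF}.

\end{document}
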